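\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\nn}{{\cal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\tr}{\mbox{\rm tr}\,}
\newcommand{\MM}{{\cal M}}
\newcommand{\KK}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}

\title{From static to exact evolving geometries -- hydrodynamics with three R-charges from supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the boost-invariant geometry obtained by inserting the scaling variable into a static charged black brane is the late-time limit of exact nonsingular solutions, and that these geometries attract an open set of boost-invariant initial data. We treat supergravity with three arbitrary R-charges and a dilaton at any nonzero temperature, including the thermodynamically unstable range. The gradient expansion is shown to be asymptotic to all orders, and the energy density is found in closed form through second order. Finally we show, in the nonlinear theory, that electric and magnetic modes equilibrate exponentially in $\tau^{2/3}$. The main new ingredient is a monotone quasi-local mass for the three-charge model.
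\end{abstract}

\section{Introduction}

The matter created in a heavy ion collision is strongly coupled, carries conserved charges and expands rapidly along the beam. The AdS/CFT correspondence \cite{adscft} gives access to a plasma with all three features, that of $\nn=4$ Super-Yang-Mills theory. The question of why this plasma comes to obey hydrodynamics then becomes a question about the late-time behavior of solutions of the Einstein equations.

The dual of neutral boost-invariant flow at large proper time $\tau$ was found in \cite{JP1}. Bak and Janik \cite{BJ} extended it to a plasma with three equal R-charges. They observed that the evolving geometry is the static one with the radial coordinate $z$ replaced by $v=z/\tau^{1/3}$, and that a dilaton cannot survive in the scaling limit. Their metric solves the equations only at leading order.

Much has been learned since about the corrections. In the neutral case the late-time series is regular at the horizon order by order \cite{Heller,KMNO}, and it is an instance of the fluid/gravity expansion \cite{BHMR}. That expansion is known to second order for equal charges \cite{charged} and to first order for unequal charges \cite{TY}. The first correction to the geometry of \cite{BJ} was constructed in \cite{KK}. These are formal series, and numerical evidence shows that the neutral one diverges \cite{HJW}. That true solutions follow them has been seen in simulations, for the neutral plasma \cite{CY} and for plasmas with one or two R-charges \cite{CRN,OBR}. On the mathematical side, nonlinear stability under symmetric perturbations has been proved for neutral AdS black holes coupled to a Klein-Gordon field, with a static boundary \cite{HS,DW}.

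In this paper we turn the prescription of \cite{BJ} into a theorem about exact solutions, for three independent charges. Unequal charges bring a difficulty which is absent in \cite{BJ}. The branes carry scalar hair, the scalars saturate the Breitenlohner-Freedman bound, and they mix with the metric. In part of the parameter space the branes are even unstable, thermodynamically \cite{SS} and dynamically at nonzero momentum \cite{GIKS}. We find a quasi-local mass whose radial derivative is a sum of squares, and deduce that no non-extremal brane has a growing or stationary homogeneous mode at fixed energy and charges. This leads to existence, nonlinear stability and an asymptotic expansion to all orders. The theorem concerns boost-invariant data which are close to the static family at a sufficiently late time.

The paper is organized as follows. Section 2 fixes the hydrodynamic notation. In section 3 we reduce the supergravity equations to an evolution problem and state the theorem. Section 4 treats the stability of the static branes, and section 5 constructs the evolving geometries. In section 6 we compute the energy density, and in section 7 we turn to the dilaton. We end with some conclusions. The analytic estimates are proved in the appendix.

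\section{Hydrodynamics with three conserved charges}

We consider states on $ds^2=-d\tau^2+\tau^2dy^2+dx_\perp^2$ which depend only on $\tau$ and are invariant under transverse rotations. We write the energy and charge densities as
\begin{equation}\label{dict}
\eps=\frac{3N_c^2}{8\pi^2}\,\frac{M}{\tau^{4/3}}\,,\qquad
\rho_i=\frac{N_c^2}{8\pi^2}\,\frac{q_i}{\tau}\,,\qquad i=1,2,3 .
\end{equation}
Current conservation makes the $q_i$ constant. A perfect fluid also has constant $M$. In equilibrium the entropy density is $N_c^2r_h^3/(2\pi\tau)$, where \cite{SS}
\begin{equation}\label{eos}
M^3r_h^6=\prod_i\,(r_h^6+c_i)\,,\qquad c_i=q_i^2/4 .
\end{equation}
The case of \cite{BJ} is $q_i=q/\sqrt3$ and $M=a$.

It is convenient to set
\begin{equation}
u=\tfrac32\tau^{2/3},\qquad \sg=1/u,\qquad b_0(u)=-\sqrt3\,\ln(2u/3).
\end{equation}
After multiplication by $\tau^{-2/3}$ the boundary metric is $-du^2+e^{-2b_0/\sqrt3}dy^2+e^{b_0/\sqrt3}dx_\perp^2$. In this frame the volume is constant and the plasma is sheared at a rate proportional to $\sg$. The gradient expansion is a series in $\sg$.

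\section{Supergravity analysis}

We use the $U(1)^3$ (STU) model \cite{BCS,ten} together with a minimally coupled dilaton $\chi$. Up to a Chern-Simons term, which vanishes for our fields, the Lagrangian is
\begin{equation}
R+\sum_i\Big(4X_i^{-1}-\tfrac12(\partial\phi_i)^2-\tfrac14X_i^{-2}F_i^2\Big)-\tfrac12(\partial\chi)^2,
\end{equation}
where $X_i=e^{\phi_i}$ and $\sum_i\phi_i=0$. The boost-invariant ansatz is
\begin{align}
ds^2&=-h\,e^{\dl}du^2+2e^{\dl}du\,dr+r^2\big(e^{-2b/\sqrt3}dy^2+e^{b/\sqrt3}dx_\perp^2\big),\\
F_i&=q_iX_i^2e^{\dl}r^{-3}\,du\wedge dr ,
\end{align}
with all functions depending on $(u,r)$. It solves the Maxwell equations. The anisotropy $b$ behaves as one more massless scalar, so we collect the fields in a vector $\psi=(b,\chi,\phi)\in{\mathbb R}^4$. Define
\begin{gather}
f=he^{-\dl},\qquad U=-4\sum_iX_i^{-1}+\frac2{r^6}\sum_ic_iX_i^2,\\
\cS=(r^3h\psi_r)_r-r^3e^\dl U_\psi .
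\end{gather}
The equations of motion are
\begin{gather}
\dl_r=\frac r6|\psi_r|^2,\qquad (r^2h)_r=-\frac{r^3}3e^\dl U,\label{con}\\
2r^3\psi_{ur}+3r^2\psi_u+\cS=0,\label{wave}\\
e^\dl r^2f_u+\frac{r^3}3\,\psi_u\cdot(\psi_u+h\psi_r)=0 .\label{flux}
\end{gather}
The one remaining Einstein equation follows from the Bianchi identity.

Take any one-parameter family of solutions of (\ref{con}), and denote the derivative along it by a dot. Differentiating the second equation and using the first gives
\begin{equation}\label{var}
\partial_r\cI=\tfrac13\,\dot\psi\cdot\cS,\qquad \cI\equiv e^\dl r^2\dot f+\frac{r^3}{3}h\,\psi_r\cdot\dot\psi .
\end{equation}
If the parameter is $u$ and (\ref{wave}) holds, this says that the left side of (\ref{flux}) is independent of $r$. So (\ref{flux}) needs to be imposed only at the boundary.

The static branes \cite{BCS} have constant $b$ and $\chi$. With $W=\sum_iX_i$ they are given, in terms of a radial parameter $x$, by
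\begin{equation}\label{static}
\begin{gathered}
Z_i=x+\frac{c_i}M,\qquad r^6=Z_1Z_2Z_3,\qquad P(x)=r^6-Mx,\\
X_i=\frac{r^2}{Z_i},\qquad e^{-\dl}=\frac W3,\qquad h=\frac{PW}{3r^4}.
\end{gathered}
\end{equation}
We call $M$ \emph{non-extremal} if the largest root $x_h$ of the cubic $P$ is positive and simple. The horizon radius $r_h=r(x_h)$ then obeys (\ref{eos}), and the temperature $P'(x_h)/(2\pi r_h^3)$ is positive.

The scaling variable is $v=1/r$, and we put $H=v^2h$. To separate the boundary conditions from the dynamics we subtract the vacuum,
\[
ds^2=-\varrho^2d\tau^2+2\,d\tau\,d\varrho+(1+\varrho\tau)^2dy^2+\varrho^2dx_\perp^2 .
\]
Here $r^3=\varrho^2(1+\varrho\tau)$, so $\vartheta=1/(\varrho\tau)$ is determined by $\vartheta(1+\vartheta)^{-1/3}=\frac32\sg v$. The vacuum fields are
\[
\psi_0=\big(b_0-\tfrac2{\sqrt3}\ln(1+\vartheta),\ \chi_0,\ 0\big),
\]
with $\chi_0$ constant, together with functions $\dl_0$ and $H_0$ of $\sg v$. These are analytic for small $\sg v$, and $\dl_0$ and $H_0-1$ are $O(\sg^2v^2)$. States without sources are described by
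\begin{equation}\label{wdef}
\psi=\psi_0+v^\Delta w=\psi_0+(v^4w_1,\,v^4w_2,\,v^2w_3),
\end{equation}
with $w$ regular at $v=0$. Here $w_3$ has two components and $\Delta={\rm diag}(4,4,2,2)$. The two integration constants in (\ref{con}) are fixed by $\dl|_{v=0}=0$ and
\begin{equation}\label{Mdef}
r^2(f-f_0)\ \longrightarrow\ \tfrac13|w_3(u,0)|^2-M(u)\qquad\text{as }r\to\infty ,
\end{equation}
where $f_0$ is the vacuum value of $f$. For (\ref{static}), with $\sg=0$, this $M$ is the parameter of the solution. We denote the corresponding static profile by $\bar w(M)$.

Fix the charges and a non-extremal $M_*$. We work on an interval $0\le v\le v_0$ which reaches slightly behind the horizon $v_h=1/r_h$. The endpoint is chosen so that the static solution obeys
\begin{equation}\label{v0}
Z_i>0,\qquad vH_v<5H\qquad\text{on }[v_h,v_0].
\end{equation}
This is possible because $H(v_h)=0$ and $H_v(v_h)<0$. It implies $H<0$ on $(v_h,v_0]$, and it remains true for $M$ near $M_*$. Let $E^m$ be the Hilbert space with norm
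\begin{equation}\label{norm}
\|w\|_m^2=\int_0^{v_0}\big(\omega\,v^6|\partial_v^mw|^2+|w|^2\big)\,dv .
\end{equation}
The smooth weight $\omega>0$ is chosen in the appendix and does not affect the space. Functions in $E^m$ are $C^{m-4}$ on $[0,v_0]$.

The constraints (\ref{con}) determine $\dl$ and $H$ from $(w,M,\sg)$. We show in appendix A.2 that the other equations become
\begin{equation}\label{evol}
w_u=\cA_Hw+\Lambda_{k/2}\Phi,\qquad M_u=\frac4{\sqrt3}\,\sg\,w_1(u,0),
\end{equation}
where $k=2\Delta-3$, $K=(H-1)/v$ and
\begin{equation}\label{AH}
\cA_Hw=\frac12Hw_v+\frac k4\big(Kw+\Lambda_{k/2}w_v\big),\qquad \Lambda_ag(v)=\int_0^1t^{a-1}g(tv)\,dt .
\end{equation}
For $m\ge8$ and small $|\sg|$, both $K\in E^{m+1}$ and $\Phi\in E^m$ are analytic functions of $(w,M,\sg)\in E^m\times{\mathbb R}^2$. The initial data $(w,M)$ are unconstrained. We can now state the result.

\medskip
\noindent{\bf Theorem.} {\it Let $q_1,q_2,q_3$ be arbitrary, let $M_*$ be non-extremal, and let $n\ge13$. There are $\gamma,u_*,\kappa>0$ such that the following holds for all data given at a time $u_0\ge u_*$ with $|M-M_*|+\|w-\bar w(M)\|_n<\gamma$.

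{\rm (i)} The equations of motion have a classical solution for all $u\ge u_0$ and $0\le v\le v_0$, with $H(u,v_0)<0$. It is unique among solutions which stay close to $(\bar w(M_*),M_*)$ in $E^n\times{\mathbb R}$. The limit $M_\infty=\lim M(u)$ exists, and $M_\infty=M_*$ for some of these data.

{\rm (ii)} There are numbers $M_j$ and smooth functions $w^{(j)}(v)$, depending only on $M_\infty$ and the charges, such that for every $N$
\begin{equation}
\Big|M-M_\infty-\sum_{j=1}^N\frac{M_j}{u^j}\Big|+\Big\|w-\bar w(M_\infty)-\sum_{j=1}^N\frac{w^{(j)}}{u^j}\Big\|_{n-1}=O(u^{-N-1}).
\end{equation}

{\rm (iii)} Two such solutions with the same $M_\infty$ differ by $O(e^{-\kappa u})$ in $E^{n-1}\times{\mathbb R}$. Moreover $\|w_2\|_{n-1}=O(e^{-\kappa u})$.}
\medskip

The case $N=0$ of (ii) is the prescription of \cite{BJ}: the coefficient functions tend to the static ones, evaluated at $v$. The convergence holds through the horizon.

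\section{Stability of the static solutions}

In this section $\sg=0$. Consider any solution of the constraints (\ref{con}), and define
\begin{equation}\label{mass}
G=\frac{9r^4f}{W^2},\qquad \ell_i=r^6-G+c_i,\qquad \MM=\frac{(\ell_1\ell_2\ell_3)^{1/3}}{r^2}.
\end{equation}
Since $W=3+\frac12|\phi|^2+\dots$, equation (\ref{Mdef}) gives $\MM\to M$ at the boundary. On the static solution $G=P$ and $\ell_i=MZ_i$, so that $\MM=M$ everywhere.

The quantity $\MM$ is monotone where $f\geq 0$ and $\ell_i>0$. To see this put $p_i=X_i/W$, so that $\sum p_i=1$. With gradients taken in the space of $\psi$,
\begin{equation}
|\nabla\ln W|^2=\sum_ip_i^2-\frac13,\qquad \frac{U}{2W^2}=\sum_ip_i^2\Big(1+\frac{c_i}{r^6}\Big)-1 .
\end{equation}
The constraints give $(r^2f)_r=-\frac16r^3f|\psi_r|^2-\frac13r^3U$, and hence
\[
G_r=G\Big(\frac2r-2\psi_r\cdot\nabla\ln W-\frac r6|\psi_r|^2\Big)-\frac{3r^5U}{W^2}.
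\]
Completing the square, we find for each $j$
\begin{equation}\label{ell}
\partial_r\ell_j=\frac{rG}6|\Gamma|^2+\frac6r\sum_ip_i^2\ell_i,\qquad \Gamma\equiv\psi_r+\frac6r\nabla\ln W .
\end{equation}
Lagrange's identity applied to $\sum_j\ell_j^{-1}\sum_ip_i^2\ell_i-(\sum_ip_i)^2$ now yields
\begin{equation}\label{mono}
\partial_r\ln\MM=\frac{rG}{18}\,|\Gamma|^2\sum_i\frac1{\ell_i}+\frac2r\sum_{i<j}\frac{(p_i\ell_i-p_j\ell_j)^2}{\ell_i\ell_j}.
\end{equation}
Both squares vanish on the static solution. First-order flow equations for these branes were obtained in \cite{CG}; what matters here is that (\ref{mono}) holds for arbitrary data.

One consequence is a sharp Penrose inequality. If $r_A$ is the largest zero of $f$, then (\ref{ell}) keeps the $\ell_i$ positive for $r\ge r_A$, and $M^3r_A^6\ge\prod_i(r_A^6+c_i)$. Local inequalities of this type are closely tied to linear stability \cite{HW}, and we now make the connection explicit.

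Take the static solution with $M=M_*$. Perturb it to $\psi+t\zeta$, where $\zeta=v^\Delta Y$ with real $Y\in E^m$, $m\geq 10$, and solve the constraints at fixed $M$. Dots denote $t$-derivatives at $t=0$. The right side of (\ref{mono}) is $O(t^2r^{-3})$. Integrating from infinity gives $\dot\MM=0$, and so $\dot\ell_i=\dot G=0$. Together with $\Gamma=0$ this gives
\begin{equation}\label{fdot}
\dot f=-\frac r3f\,\psi_r\cdot\zeta .
\end{equation}
By (\ref{con}), $e^{-\dl}\cS=r^2f(r\psi_r)_r-\frac13r^4U\psi_r-r^3U_\psi$. We vary this expression, using (\ref{fdot}) and the background equation $\cS=0$. The result is
\begin{gather}
\dot\cS=(r^3h\zeta_r)_r-\cV\zeta,\\
\cV=r^3e^\dl\Big(U_{\psi\psi}+\frac r3(\psi_r\otimes U_\psi+U_\psi\otimes\psi_r)+\frac{r^2}9U\,\psi_r\otimes\psi_r\Big).\nonumber
\end{gather}
The matrix $\cV$ is symmetric and smooth at the horizon. We claim that
\begin{equation}\label{Q}
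Q(\zeta)\equiv-\int_{r_h}^\infty\zeta\cdot\dot\cS\,dr>0
\end{equation}
unless $\zeta$ vanishes for $r\ge r_h$.

First apply (\ref{var}) to the family. For every $t$ we have $\cI\to0$ at infinity, because $M$ is fixed and the two terms containing $w_3(0)$ cancel. Integrate (\ref{var}) from $r_h$ to infinity and differentiate in $t$. Since $f=\dot f=0$ at $r_h$, we get
\begin{equation}
Q(\zeta)=3e^\dl r_h^2\,\ddot f(r_h).
\end{equation}
By (\ref{mass}), $\ddot f(r_h)$ is a positive multiple of $-\partial_t^2\ln\MM(r_h)$. By (\ref{mono}), the latter is an integral over $r>r_h$ of $|\dot\Gamma|^2$ and $(\dot p_i\ell_i-\dot p_j\ell_j)^2$ with positive weights. If it vanishes, the $\dot p_i\ell_i$ are all equal. As $\sum\dot p_i=0$, this forces $\dot p_i=0$, so $\zeta$ has no $\phi$ component. Then $\dot\Gamma=\zeta_r=0$, and $\zeta=0$ by the boundary condition. This proves (\ref{Q}).

Now let $e^{\lambda u}\zeta(r)$, with complex $Y\in E^m$, solve the linearization of (\ref{wave}):
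\begin{equation}\label{mode}
\lambda(2r^3\zeta_r+3r^2\zeta)+(r^3h\zeta_r)_r-\cV\zeta=0 .
\end{equation}
Multiply by $\bar\lambda\bar\zeta$, integrate over $r\ge r_h$ and take the real part. The Wronskian $r^3h(\bar\zeta\cdot\zeta_r-\zeta\cdot\bar\zeta_r)$ vanishes at $r_h$ and is $O(1/r)$ at infinity. Therefore
\begin{equation}
{\rm Re}\,\lambda\;\big[Q({\rm Re}\,\zeta)+Q({\rm Im}\,\zeta)\big]+|\lambda|^2r_h^3|\zeta(r_h)|^2=0 .
\end{equation}
Suppose that ${\rm Re}\,\lambda\ge0$. If $\lambda\ne0$, this identity gives $\zeta(r_h)=0$. If $\lambda=0$, then (\ref{mode}) gives $Q=0$, and again $\zeta(r_h)=0$.

Near the horizon (\ref{mode}) has the form $(r-r_h)\zeta_{rr}+a(r)\zeta_r=B(r)\zeta$, where $a(r_h)=1+2\lambda/h_r(r_h)$ has real part at least 1. An integrating factor bounds $|\zeta_r(r)|$ by a constant times the maximum of $|\zeta|$ between $r_h$ and $r$. So $\zeta$ vanishes on both sides of $r_h$, and hence everywhere. We conclude that \emph{there is no mode with ${\rm Re}\,\lambda\ge0$}. Thermodynamic stability was not used.

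\section{The evolving geometries}

Put $\xi=w-\bar w(M)$. Since $\bar w_1=0$, equations (\ref{evol}) read
\begin{equation}\label{xi}
\xi_u=\KK(\xi,M,\sg),\qquad M_u=\frac4{\sqrt3}\,\sg\,\xi_1(0),
\end{equation}
where
\[
\KK=\cA_Hw+\Lambda_{k/2}\Phi-\frac4{\sqrt3}\,\sg\,\xi_1(0)\,\partial_M\bar w .
\]
The map $\KK$ is analytic from $E^m\times{\mathbb R}^2$ to $E^{m-1}$, and $\KK(0,M,0)=0$. Let $\LL=\partial_\xi\KK(0,M_*,0)$. The equation $\LL Y=\lambda Y$ is (\ref{mode}).

We combine the absence of modes with a damping estimate for the highest derivative. The latter is a form of the redshift effect \cite{DR,Warnick}, and the strategy is familiar from the stability theory of shock profiles \cite{MZ}. Call $(\xi,\xi',M,\sg)$ \emph{small at level $m$} if $\xi,\xi'\in E^{m+1}$ and if $\|\xi\|_m$, $\|\xi'\|_{m+1}$, $|M-M_*|$ and $|\sg|$ lie below a constant $\gamma_m$. Appendix A.3 shows that for $m\ge10$ and $Y=\xi-\xi'$ we then have
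\begin{equation}\label{damp}
2\big\langle Y,\KK(\xi,M,\sg)-\KK(\xi',M,\sg)\big\rangle_m\le-\theta\|Y\|_m^2+C\|Y\|_{m-1}^2 ,
\end{equation}
with $\theta>0$. Taking $\xi=tY$, $\xi'=0$ and $t\to0$ gives the same bound for $2\langle Y,\LL Y\rangle_m$. Appendix A.4 explains how bounds of this kind produce solutions.

\subsection*{Linear decay}

For $m\ge11$, appendix A.4 solves $Y_u=\LL Y$ in $E^m$, and (\ref{damp}) at level $m-1$ shows that the solution is unique. This defines a semigroup $S_t$ on $E^m$. It is strongly continuous, because data in the dense subspace $E^{m+1}$ give Lipschitz paths in $E^m$. Using (\ref{damp}) at levels $m$ and $m-1$, first for such data, we obtain
\begin{equation}
\|S_tY\|_m\le e^{-\theta t/2}\|Y\|_m+C_t\|Y\|_{m-1}.
\end{equation}

We use Hennion's theorem \cite{Hennion}. It states that if $E$ is compactly embedded in $E'$, and a bounded operator $S$ on $E$ obeys $\|S^jY\|_E\le a^j\|Y\|_E+C_j\|Y\|_{E'}$ for all $j$, then the essential spectral radius of $S$ is at most $a$. So the spectrum of $S_1$ of modulus at least 1 consists of finitely many eigenvalues of finite multiplicity. Their spectral subspace is invariant under all $S_t$. If it were nonzero, it would contain an eigenvector of $\LL$ with ${\rm Re}\,\lambda\ge0$, which section 4 excludes. Hence $S_t$ decays exponentially on every $E^m$ with $m\ge11$.

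It follows that $\LL$ is invertible on smooth functions, with $\LL^{-1}=-\int_0^\infty S_t\,dt$. The same is true with $M_*$ replaced by any nearby $M$.

For $m\ge12$ define an equivalent inner product on $E^m$, with norm $|\cdot|_m$, by
\begin{equation}\label{lyap}
(Y,Y')_m=\langle Y,Y'\rangle_m+A\int_0^\infty\langle S_tY,S_tY'\rangle_{m-1}\,dt .
\end{equation}
The second term contributes $-A\|Y\|_{m-1}^2$ to $2(Y,\LL Y)_m$. Also,
\[
\|\KK(\xi,M,\sg)-\KK(\xi',M,\sg)-\LL Y\|_{m-1}\le C\gamma_m\|Y\|_m .
\]
We choose $A$ to cancel the last term of (\ref{damp}) and then decrease $\gamma_m$. For some $\kappa>0$, and all arguments small at level $m$, this gives
\begin{equation}\label{contr}
\big(Y,\KK(\xi,M,\sg)-\KK(\xi',M,\sg)\big)_m\le-2\kappa|Y|_m^2 .
\end{equation}
We take $\kappa$ to work for both $m=n$ and $m=n-1$.

\subsection*{Existence and uniqueness}

Use (\ref{contr}) with $m=n$ and $\xi'=0$, and note that $|\KK(0,M,\sg)|_n\le C\sg$. As long as they remain small, the Galerkin approximations of appendix A.4 obey
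\[
\frac{d|\xi|_n}{du}\le-2\kappa|\xi|_n+\frac Cu,\qquad |M_u|\le \frac Cu\,|\xi|_n .
\]
For $u_0\ge1/\kappa$ it follows that
\begin{equation}\label{apriori}
|\xi(u)|_n\le e^{-2\kappa(u-u_0)}|\xi(u_0)|_n+\frac Cu,\qquad |M(u')-M(u)|\le\frac Cu\quad(u'\ge u).
\end{equation}
If $\gamma$ is small and $u_*$ is large, the approximations therefore remain small forever. Their limit is a global solution of (\ref{xi}) which obeys (\ref{apriori}), is bounded in $E^n$ and is Lipschitz in $E^{n-1}$. Differentiating (\ref{xi}) in $u$ shows that it is at least $C^3$ in $(u,v)$, so it is a classical solution. The limit $M_\infty$ exists by (\ref{apriori}), and $H(u,v_0)<0$ by closeness to the static brane.

Next let $(\xi',M')$ be a second path, small in $E^n$. Suppose that it solves the second equation of (\ref{xi}) exactly and the first up to an error ${\cal E}$. Put $Y=\xi-\xi'$, $\mu=M-M'$ and $|Y|=|Y|_{n-1}$. Since $\partial_M\KK(0,M,0)=0$, equation (\ref{contr}) at level $n-1$ gives, for almost every $u$,
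\begin{equation}\label{diff}
\frac{d|Y|}{du}\le-2\kappa|Y|+C\big(\|\xi'\|_n+\sg\big)|\mu|+|{\cal E}|,\qquad |\mu_u|\le C\sg|Y| .
\end{equation}
With ${\cal E}=0$, Gronwall's inequality gives uniqueness and continuous dependence on the data. By the uniform bound (\ref{apriori}), $M_\infty$ is then a continuous function of the data. Take $\xi(u_0)=0$ and let $M(u_0)$ run over $[M_*-\gamma/2,M_*+\gamma/2]$. As $|M_\infty-M(u_0)|\le C/u_0$, the value $M_\infty=M_*$ is attained when $u_*$ is large. This proves (i).

\subsection*{The late-time expansion}

Insert $\xi=\sum_{j\ge1}\xi^{(j)}\sg^j$ and $M=M_\infty+\sum_{j\ge1}M_j\sg^j$ into (\ref{xi}), with $\partial_u=-\sg^2\partial_\sg$. Let $\LL_\infty$ be the linearization at $M_\infty$. Because $\KK(0,M,0)=0$, the equations take the triangular form
\begin{equation}\label{rec}
\LL_\infty\xi^{(j)}=R_j,\qquad M_j=-\frac4{\sqrt3\,j}\,\xi^{(j)}_1(0),
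\end{equation}
where $R_j$ is a smooth function built from coefficients of lower order. So the series exists and is unique.

Let $(\xi',M')$ be its truncation at order $N\ge1$. At late times (\ref{diff}) applies, with $\|\xi'\|_n=O(\sg)$ and ${\cal E}=O(\sg^{N+1})$. Moreover $\mu=O(1/u)$ by (\ref{apriori}). Suppose that $\mu=O(u^{-j})$ for some $1\le j\le N$. The first inequality in (\ref{diff}) gives $|Y|=O(u^{-j-1})$. The second, integrated from infinity, gives $\mu=O(u^{-j-1})$. By induction both are $O(u^{-N-1})$. Expanding $\bar w(M)$ around $M_\infty$ proves (ii).

\section{Thermodynamics}

The stress tensor is read off from the terms of order $v^4$ by which the solution departs from the vacuum \cite{ren}. The energy density is therefore the same function of these terms as in the static case, namely (\ref{dict}) with $M=M(u)$. Conservation and tracelessness give the pressure anisotropy
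\[
p_\perp-p_L=\frac{3N_c^2}{8\pi^2}\,\tau^{-4/3}\,uM_u .
\]
The theorem thus gives a complete asymptotic expansion of the stress tensor. Let us find its first terms.

The source $R_1$ has only a $b$ component, and $b_v=O(\sg)$ enters the constraints quadratically. So $h$ agrees with the static solution of mass $M(u)$ up to $O(\sg^2)$, and $M_u=O(\sg^2)$. Through second order, $b$ is then a probe which obeys $\partial_r[r^3(b_u+hb_r)]=-r^3b_{ur}$. We integrate this outward from $r_h$, where $h$ vanishes. At first order
\begin{equation}
b=b_0+b_0'\,g(r),\qquad r^3h\,g_r=r_h^3-r^3,\qquad g=v+O(v^4).
\end{equation}
Substituting back, and using $dr/(r^3h)=dx/(2P)$, we get
\begin{equation}
r^3h\,b_r=(r_h^3-r^3)(b_0'+b_0''g)+b_0''\int_{x_h}^x\frac{r^6-r_h^6}{2P}\,dx+O(\sg^3).
\end{equation}
To this order, the constant term of the left side at large $r$ is $-4w_1(u,0)$. On the right side we use $r^6-r_h^6=P+M(x-x_h)$ and $x=r^2-\sum c_i/(3M)+O(v^2)$. Let $x_2>x_3$ be the other two roots of $P$, which are real. Then
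\begin{gather}
-4w_1(u,0)=r_h^3\,b_0'+{\cal C}\,b_0''+O(\sg^3),\\
{\cal C}=\frac{M}{2(x_2-x_3)}\ln\frac{x_h-x_3}{x_h-x_2}-\frac16\sum_iZ_i(x_h).\nonumber
\end{gather}
Equation (\ref{evol}) becomes $M_u=r_h^3\sg^2-{\cal C}\sg^3+O(\sg^4)$. From (\ref{eos}) we have $dr_h^3/dM=3r_h^3/(2P'(x_h))$. Integrating in $u$, we arrive at
\begin{equation}\label{energy}
\eps=\frac{3N_c^2}{8\pi^2}\left[\frac{M_\infty}{\tau^{4/3}}-\frac{2r_h^3}{3\tau^2}+\left(\frac{r_h^6}{3P'(x_h)}+\frac29\,{\cal C}\right)\frac1{\tau^{8/3}}+O(\tau^{-10/3})\right],
\end{equation}
with all coefficients evaluated at $M_\infty$.

The second term corresponds to the shear viscosity $\eta=s/4\pi$ of \cite{SS,Mas}, and for equal charges it agrees with \cite{KK}. At zero charge the third coefficient is $(1+2\ln2)r_h^2/18$, the known value \cite{HJ,BRSSS}. We have not found it in the literature for three independent charges.

\section{The dilaton and electric/magnetic equilibration}

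The expectation value of $\tr\vec E^2-\tr\vec B^2$ is proportional to $\tau^{-4/3}w_2(u,0)$. It was argued in \cite{BJ} that the dilaton must vanish in the scaling limit, which leaves room for power-like tails. Exponential decay was found for linear perturbations of the neutral flow in \cite{JP2}. We now prove (iii), which gives exponential decay with full backreaction.

Take two solutions with the same $M_\infty$. By (ii), $|Y|$ decays faster than any power, so $J(u)=\int_u^\infty|Y|\,du'$ is finite and decreasing. The second inequality in (\ref{diff}) gives $|\mu|\le CJ/u$. Since $\|\xi'\|_n=O(1/u)$, the first becomes
\begin{equation}\label{last}
\frac{d|Y|}{du}\le-2\kappa|Y|+\frac{CJ}{u^2}.
\end{equation}
Integrating from $u$ to infinity gives $2\kappa J\le|Y|+CJ/u$. For large $u$ this means $J_u=-|Y|\le-\kappa J$. So $J$ and $\mu$ are $O(e^{-\kappa u})$, and by (\ref{last}) so is $|Y|$.

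Finally, the equations are invariant under $w_2\to-w_2$, and this reflection does not change $M$. Comparing a solution with its mirror image gives $\|w_2\|_{n-1}=O(e^{-\kappa u})$. This completes the proof of the theorem. In gauge theory terms,
\begin{equation}
\big\langle\tr\vec E^2\big\rangle-\big\langle\tr\vec B^2\big\rangle=O\big(e^{-\frac32\kappa\tau^{2/3}}\big).
\end{equation}

\section{Conclusions}

Every non-extremal three-charge brane, with the scaling variable in place of the radial coordinate, is the late-time limit of exact boost-invariant solutions. Nearby data evolve to another member of the same family without forming a singularity outside the horizon. Up to exponentially small terms, they retain no information beyond the three charges and the number $M_\infty$.

The theorem covers the critical point of the one-charge plasma and the thermodynamically unstable branes. This does not conflict with \cite{GIKS}, where the growing modes carry momentum and so break the symmetry imposed here. We make no claim about such perturbations, about fields outside the model, or about extremal branes, for which the damping at the horizon is lost. Data far from equilibrium are also not covered. The identity (\ref{mono}) holds without any smallness assumption, and it may be a useful starting point for that problem.

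\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix. Estimates for the evolution equation}

\subsection*{A.1 The spaces $E^m$}

Hardy's inequality shows that $\|w\|_m$ controls the $L^2$ norm of $v^{3-j}\partial_v^{m-j}w$ for $j=0,\dots,3$. Hence $E^m\subset C^{m-4}[0,v_0]$, and the embedding $E^m\subset E^{m-1}$ is compact. For $m\ge7$ the space $E^m$ is a Banach algebra, since in each term of the Leibniz rule one factor has at most $m-4$ derivatives.

The operator $\Lambda_a$ inverts $v\partial_v+a$ on bounded functions. By Minkowski's inequality it is bounded on $L^2(v^6dv)$ for $a>7/2$. We also have
\begin{equation}\label{ids}
\begin{gathered}
\partial_v^m\Lambda_a=\Lambda_{a+m}\partial_v^m,\qquad (v\Lambda_ag)_v=g-(a-1)\Lambda_ag,\\
\Lambda_ag_v=\frac1v\big(g-(a-1)\Lambda_{a-1}g\big)\quad(a>1).
\end{gathered}
\end{equation}
So for $a>0$ and $m\ge5$, $\Lambda_a$ is bounded on $E^m$ and $v\Lambda_a$ is bounded from $E^{m-1}$ to $E^m$.

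\subsection*{A.2 Derivation of (\ref{evol})}

Let $w\in E^m$ with $m\ge8$. The constraints are
\[
\dl_v=-\tfrac16v|\psi_v|^2,\qquad (v^{-4}H)_v=\tfrac13v^{-5}e^\dl U .
\]
We have
\[
v\,|(v^2w_3)_v|^2=(v^4|w_3|^2)_v+v^4\big(2w_3\cdot w_{3,v}+v|w_{3,v}|^2\big),
\]
and the other terms of $v(|\psi_v|^2-|\psi_{0,v}|^2)$ contain a factor $v^4$. Thus
\begin{equation}
\dl=\dl_0-\tfrac16v^4|w_3|^2+v^5D,
\end{equation}
where $D$ is $\Lambda_5$ applied to a polynomial in $v$, $w$, $w_v$ and $\psi_{0,v}$. Hence $D\in E^{m-1}$ and $vD\in E^m$.

Below, $(\cdots)$ denotes an entire function of $v$, $w$ and $vD$ with coefficients analytic in $\sg v$. Its power series converges in the algebra $E^m$. Since $U=-12-2v^4|w_3|^2+v^6(\cdots)$, the terms of order $v^4$ cancel in
\[
e^\dl U+12e^{\dl_0}=3v^5\Theta,\qquad \Theta=-4e^{\dl_0}D+v(\cdots).
\]
So no logarithm appears in $H$, and (\ref{Mdef}) gives
\begin{equation}
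H=H_0+v^4\Big(\tfrac16|w_3(0)|^2-M+\int_0^v\Theta\,dv'\Big).
\end{equation}
As $\Theta\in E^{m-1}$ and $v\Theta\in E^m$, we get $K\in E^{m+1}$.

Equation (\ref{wave}) reads
\[
2\psi_{uv}-\frac3v\psi_u=v^3(v^{-3}H\psi_v)_v-v^{-2}e^\dl U_\psi .
\]
Inserting (\ref{wdef}) and subtracting the vacuum equation gives
\begin{gather}
(2v\partial_v+k)w_u=(v\partial_v+k)(Hw_v)+\Phi_0,\label{w0}\\
\Phi_0=\Delta H_vw+\Delta(\Delta-4)\frac{Hw}v-\frac{e^\dl U_\psi}{v^{1+\Delta}}+v^{4-\Delta}\Big(\frac{H-H_0}{v^3}\,\psi_{0,v}\Big)_v .\nonumber
\end{gather}
The two middle terms occur only for $\Delta=2$. There $U_\phi=-4v^2w_3+v^4(\cdots)$, so they add up to $-4w_3(H-e^\dl)/v+v(\cdots)$. The last term occurs only for $b$, and it involves $\Theta$ only through $v\Theta$ and its integral. Hence $\Phi_0\in E^m$.

We solve (\ref{w0}) for $w_u$ by applying $\frac12\Lambda_{k/2}$, and use
\[
Hw_v=w_v+v(Kw)_v-vK_vw .
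\]
This gives the first equation of (\ref{evol}), with
\[
\Phi=\frac12\Phi_0-\frac k4\Big(\frac k2K+vK_v\Big)w .
\]
All these operations are analytic in $(w,M,\sg)$, and Lipschitz on bounded sets.

It remains to evaluate (\ref{flux}) at $v=0$, after subtracting its vacuum value, which is zero. By (\ref{Mdef}) the first term tends to $-M_u+\frac23w_3\cdot w_{3,u}$. The second tends to $-\frac23w_3\cdot w_{3,u}-\frac43b_0'w_1$. With $b_0'=-\sqrt3\,\sg$ this is the second equation of (\ref{evol}).

\subsection*{A.3 Proof of (\ref{damp})}

Use unprimed and primed symbols for quantities belonging to $\xi$ and $\xi'$. Then
\[
\KK-\KK'=\cA_HY+\Lambda_{k/2}(\Phi-\Phi')+{\cal R},
\]
where
\[
{\cal R}=(\cA_H-\cA_{H'})w'-\frac4{\sqrt3}\,\sg\,Y_1(0)\,\partial_M\bar w .
\]
By A.2 at level $m-1$ we have $\|K-K'\|_m\le C\|Y\|_{m-1}$. Since $w'$ is bounded in $E^{m+1}$, it follows that $\|{\cal R}\|_m\le C\|Y\|_{m-1}$. The undifferentiated part of the inner product contributes at most $C\|Y\|_{m-1}^2$.

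For the top-order part we work componentwise, with $k=1$ or $5$. Put
\[
Y_m=\partial_v^mY,\qquad \nu=m+\frac k2,\qquad \cD=\int_0^{v_0}\omega v^5|Y_m|^2dv .
\]
By (\ref{ids}) and $K+1/v=H/v$,
\begin{equation}\label{top}
\partial_v^m\cA_HY=\frac H2\partial_vY_m+\Big(\frac m2H_v+\frac{kH}{4v}\Big)Y_m-\frac{k(\nu-1)}{4v}\Lambda_{\nu-1}Y_m+\dots
\end{equation}
The omitted Leibniz terms are bounded in $L^2(v^6dv)$ by $C\|Y\|_{m-1}$.

Multiply (\ref{top}) by $2\omega v^6Y_m$ and integrate. The local terms give
\begin{equation}\label{local}
\frac12\,\omega v^6HY_m^2\Big|_{v_0}-\int_0^{v_0}\omega v^5Y_m^2\left[\frac{6-k}2H+\frac{v\omega_v}{2\omega}H-\Big(m-\frac12\Big)vH_v\right]dv .
\end{equation}
The boundary term is not positive. For the static solution with $\omega=1$, the bracket is positive near $v=0$, and by (\ref{v0}) it is positive on a neighborhood of $[v_h,v_0]$. On the remaining compact set $H>0$. We take $\omega(0)=1$, with $\omega_v/\omega$ nonnegative, supported in $(0,v_h)$ and large on that set. The bracket is then positive on all of $[0,v_0]$. It stays so for $H$ close to the static function in $C^1$. Thus (\ref{local}) is at most $-c\,\cD$ for some $c>0$.

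The nonlocal term in (\ref{top}) has a good sign if $\omega$ is replaced by 1. Indeed, with $\Upsilon=\Lambda_{\nu-1}Y_m$ we have $Y_m=v\Upsilon_v+(\nu-1)\Upsilon$, and so
\[
\int_0^{v_0}v^5Y_m\Upsilon\,dv=\frac12v_0^6\Upsilon(v_0)^2+(\nu-4)\int_0^{v_0}v^5\Upsilon^2dv\ge0 .
\]
The difference $\omega-1$ vanishes near $v=0$. By the last identity in (\ref{ids}), it contributes at most $C\|Y\|_m\|Y\|_{m-1}$.

For the term $\Lambda_\nu\partial_v^m(\Phi-\Phi')$ we split the integral at a point $v_1$. On $v<v_1$ we use $\|\Phi-\Phi'\|_m\le C\|Y\|_m$. On $v>v_1$ we use the last identity in (\ref{ids}) and $\|\Phi-\Phi'\|_{m-1}\le C\|Y\|_{m-1}$. Altogether, the left side of (\ref{damp}) is at most
\[
-c\,\cD+Cv_1^{1/2}\cD^{1/2}\|Y\|_m+Cv_1^{-1}\|Y\|_m\|Y\|_{m-1}.
\]
Since $\|Y\|_m^2\le v_0\cD+\|Y\|_{m-1}^2$, choosing $v_1$ small proves (\ref{damp}).

\subsection*{A.4 Construction of solutions}

We use the Galerkin method, in the manner of \cite{KL}. Let $(\cdot,\cdot)$ be either $\langle\cdot,\cdot\rangle_m$ or (\ref{lyap}). In both cases it is the top-order integral in (\ref{norm}) plus a bounded form on $E^{m-1}$.

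Let ${\cal T}$ be the space of smooth functions whose $m$-th derivative has compact support in $(0,v_0)$. It is dense in $E^m$. For $Y\in{\cal T}$, one integration by parts extends $g\mapsto(g,Y)$ continuously to $E^{m-1}$. Suppose that $g\in E^{m-1}$ and $(g,Y)=0$ for all $Y\in{\cal T}$. Then $\omega v^6\partial_v^mg$, as a distribution, is a bounded functional of $\partial_v^mY\in L^2(v^6dv)$. So $g\in E^m$, and therefore $g=0$.

Choose increasing finite-dimensional subspaces whose union is dense in ${\cal T}$, in the topology of test functions, and let $\Pi_j$ be the orthogonal projections onto them. Solve the ordinary differential equations $\xi_u=\Pi_j\KK(\xi,M,\sg)$ together with the equation for $M$, starting from $\Pi_j\xi(u_0)$. Since $(\xi,\xi_u)=(\xi,\KK)$, the bounds of section 5 hold uniformly in $j$.

For a fixed $Y$ in one of the subspaces, the functions $(\xi,Y)$ are uniformly Lipschitz in $u$, and so are the functions $M$. A subsequence therefore converges, locally uniformly in $u$, weakly in $E^m$ and strongly in $E^{m-1}$. Along it $\KK$ converges in $E^{m-2}$ and is bounded in $E^{m-1}$, so it converges weakly in $E^{m-1}$. In the limit,
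\[
g=\xi(u)-\xi(u_0)-\int_{u_0}^u\KK\,du'
\]
pairs to zero with all of ${\cal T}$, and hence vanishes. The limit is thus a solution. It is Lipschitz in $E^{m-1}$ and inherits the $E^m$ bounds by weak lower semicontinuity. The same argument applies to $Y_u=\LL Y$.

\end{document}
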